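# Sequential Testing for Planted Cliques and Dense Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, including the leading constant, how many adaptive edge queries are needed to find a clique or dense subgraph planted in a random graph. For a clique of size $k$ in $G(n,1/2)$, with $(2+\gamma)\log_2 n\le k=o(n)$ and fixed $\gamma>0$, the answer is
$$2(n/k)^2\log_2^2(n/k)+2n+\tfrac12k\log_2 n .$$
With a factor $1+\epsilon$ more queries, the clique can be recovered with probability tending to one. With a factor $1-\epsilon$ fewer, every procedure fails with probability tending to one. This closes the logarithmic gaps left by Rácz and Schiffer. We obtain the corresponding thresholds, for both detection and recovery, at all fixed edge densities. The upper bound applies the Sequential Thresholding procedure of Malloy and Nowak to samples generated from a small piece of the planted set. The lower bound uses a family of truncated likelihood ratios to show that adaptivity does not help in finding that first piece.

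## I. Introduction

Locating a small, tightly connected group in a large network is a basic problem of statistical inference. When each link is costly to inspect, the question is how few inspections suffice.

We consider the following model. A set $S\subset\{1,\dots,n\}$ of size $k$ is drawn uniformly at random. Each pair $f$ of vertices carries an independent edge indicator
$$Y_f\sim\begin{cases}P_0=\mathrm{Bern}(q)& f\not\subset S\\ P_1=\mathrm{Bern}(p)& f\subset S,\end{cases}\tag{1}$$
where $0<q<p\le1$ are fixed. The case $p=1$ is the planted clique. A *query* reveals one $Y_f$. The recovery problem is to identify $S$. The detection problem is to distinguish (1) from a graph with nothing planted.

A *non-sequential* procedure fixes its queries in advance, while a *sequential* procedure chooses each one after seeing the earlier answers. For a sparse set of independently sampled coordinates, Malloy and Nowak [1] showed that sequential procedures gain by testing in passes and discarding a coordinate as soon as it looks null. Null coordinates then disappear geometrically fast, and only a few survivors receive long tests.

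Model (1) differs in two respects. Repeating a query gives nothing new, and a vertex reveals its status only when paired with a planted vertex. A procedure must therefore find part of $S$ before it can test the rest.

### A. Main Contributions

Logarithms are natural unless marked otherwise. Let $D_1=D(P_1\|P_0)$ and $D_0=D(P_0\|P_1)$ be the two Kullback–Leibler divergences, and define
$$Q_{\rm d}=\frac{2\,(n/k)^2\log^2(n/k)}{D_1^2},\qquad
Q_{\rm e}=\begin{cases}\dfrac{n\log k}{D_0}&p<1\\[3mm]\dfrac{n}{1-q}+\dfrac{k\log n}{2D_1}&p=1.\end{cases}\tag{2}$$

The contributions are *1)* a proof that, with fewer than $Q_{\rm d}$ queries, no sequential procedure can detect $S$ or name even one of its vertices, *2)* a proof that exact recovery costs a further $Q_{\rm e}$ queries, *3)* a procedure based on Sequential Thresholding that attains $Q_{\rm d}+Q_{\rm e}$, and *4)* a comparison with non-sequential procedures. Table I collects these results.

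**Table I.** Number of queries, up to a factor $1+o(1)$.

| Task | Procedure | Queries | |
|---|---|---|---|
| detection | any sequential | $Q_{\rm d}$ | necessary |
| detection | scan [2], [3] | $Q_{\rm d}$ | sufficient |
| recovery | any non-sequential | $n^2\log n/(2kD_1)$ | necessary |
| recovery | any sequential | $Q_{\rm d}+Q_{\rm e}$ | necessary |
| recovery | scan, then Sequential Thresholding | $Q_{\rm d}+Q_{\rm e}$ | sufficient |

Adaptivity thus gives no first-order gain for detection. For recovery it gains an unbounded factor whenever $k/\log n\to\infty$.

The optimal procedures begin with an exhaustive search. We also show that, for $k\ge C\sqrt{n\log n}$, Sequential Thresholding alone detects $S$ with $O((n/k)^3)$ queries and operations, at any fixed error level.

### B. Motivation

In many networks an edge is the outcome of an experiment, such as an assay of two proteins or a judgment that two records describe the same entity. The number of experiments is then the main cost. Formula (2) says how to divide it: $Q_{\rm d}$ pays for discovering the group, and $Q_{\rm e}$ pays for listing its members. Query bounds also give unconditional limits on sublinear-time algorithms for planted cliques [4].

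### C. Related Work

With the whole graph available, the limits of detection and recovery were found by Arias-Castro and Verzelen [5] and by Hajek, Wu and Xu [6]. Feige et al. [7] studied the search for cliques by adaptive queries when nothing is planted.

Rácz and Schiffer [2] introduced the planted version. They showed that finding the clique takes $\Omega(n^2/k^2+n)$ and $O((n^2/k^2)\log^2n+n\log n)$ queries, leaving the logarithmic factors open. Related lower bounds follow from communication complexity [8].

The closest work is that of Huleihel, Mazumdar and Pal [3], who obtained the order of magnitude of the detection threshold. Their necessary condition is expressed through the chi-square divergence in place of $D_1$. That divergence is strictly larger, by a ratio that is unbounded as $q\to0$, so the condition does not locate the threshold. For detection, our contribution is the matching constant. For recovery, both the constant and, for large $k$, the order of magnitude appear to be new.

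The polynomial-time detection procedures in [3], [4] count degrees, following Kučera [9], and use $O((n/k)^3\log^3n)$ queries. Evidence that the exponent 3 is necessary appears in [4], [10].

Several of our tools are borrowed. Sequential Thresholding, including its linearly growing passes, is from [1]. The plan of finding a seed and extending it is from [2], and one step uses Dorfman's pooling [11]. Truncated likelihood ratios are standard in this area [5]. Our induction over larger sets is modeled on Kim and Vu [12], with a stopping time as in the differential equation method [13]. We also use a cut-norm counting argument [14] and a comparison with supports of neighboring sizes, as in Castro [15].

### D. Organization

Sec. II fixes notation and Sec. III states the lower bounds. Sec. IV analyzes the scan. Sec. V develops Sequential Thresholding for graphs. The longer proofs are in the appendices.

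## II. Problem Formulation

Write $\rho=k/n$ and $L=\log(1/\rho)$. Limits are taken as $n\to\infty$, and *w.h.p.* means with probability $1-o(1)$. We assume throughout that, for a fixed $\gamma>0$,
$$(2+\gamma)\frac{\log n}{D_1}\le k=o(n).\tag{3}$$
Below $2\log n/D_1$, even the whole graph does not determine $S$ [6]. Implied constants may depend on $p$, $q$ and other fixed parameters.

Let $\mathbb P_S$ be the law (1) for a given set $S$ of any size. Let $\mathbb P_0=\mathbb P_\emptyset$, and let $\mathbb P_1$ be the joint law when $S$ is a uniform $k$-set.

**Definition 1.** *Sequential procedure.* A rule that chooses each pair as a function of earlier answers and an independent random seed, and finally returns an output. It has *budget* $Q$ if it never makes more than $Q$ queries.

**Definition 2.** *Non-sequential procedure.* A procedure whose queries do not depend on the answers.

The likelihood ratio of one answer is $\ell(y)=P_1(y)/P_0(y)$. Fix $B\ge2$ such that all nonzero values of $\ell$ lie in $[1/B,B]$. Put $\lambda_t(f)=\ell(Y_f)$ if $f$ is among the first $t$ queries, and $\lambda_t(f)=1$ otherwise. For $A\subset A'$ define
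$$\Lambda_t(A'|A)=\prod_{f\subset A',\ f\not\subset A}\lambda_t(f),\qquad \Lambda_t(A')=\Lambda_t(A'|\emptyset).$$
Then $\Lambda_t(A'|A)$ is the likelihood ratio of $\mathbb P_{A'}$ to $\mathbb P_A$ after $t$ queries. We drop the subscript at the end of the procedure.

We use the Chernoff and Hoeffding–Azuma inequalities, including their maximal forms [16], and write $\mathrm{kl}(a,b)=D(\mathrm{Bern}(a)\|\mathrm{Bern}(b))$. We also use the following observation. Given $S$, suppose a rule selects distinct queries before their answers are seen, and selects only pairs with law $P_i$. Then the selected answers form an initial segment of an i.i.d. $P_i$ sequence.

## III. Limits of Detection and Recovery

### A. Limitation of Sequential Procedures

**Theorem 1.** *Limitation of sequential detection.* Fix $\epsilon\in(0,1)$. For any sequential procedure with budget at most $(1-\epsilon)Q_{\rm d}$:

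(a) the laws of its queries and answers under $\mathbb P_0$ and $\mathbb P_1$ are at total variation distance $o(1)$;

(b) if it outputs one vertex, that vertex lies in $S$ with probability $o(1)$;

(c) w.h.p. at most $\sqrt\rho\,Q_{\rm d}$ of its queries have an endpoint in $S$.

*Proof.* See Appendix A.

To see where the constant comes from, note that naming a planted vertex costs $L$ nats, while a query inside $S$ yields $D_1$ nats. A subset of $S$ stands out only when it spans $L/D_1$ queries per vertex. This requires $2L/D_1$ vertices, and hence $2L^2/D_1^2$ queries inside $S$. A blind query lands inside $S$ with probability about $\rho^2$. The work in the proof is to show that an adaptively chosen query does no better.

**Theorem 2.** *Limitation of sequential recovery.* Fix $\epsilon\in(0,1)$. Any sequential procedure with budget at most $(1-\epsilon)(Q_{\rm d}+Q_{\rm e})$ and output $\hat S$ has $\mathbb P_1(\hat S=S)\to0$.

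*Proof.* See Appendix B.

### B. Limitation of Non-Sequential Procedures

A non-sequential procedure cannot direct its queries at known planted vertices, and it pays accordingly.

**Theorem 3.** *Limitation of non-sequential recovery.* Fix $\epsilon\in(0,1)$. Any non-sequential procedure with budget at most $(1-\epsilon)n^2\log n/(2kD_1)$ has $\limsup\mathbb P_1(\hat S=S)\le1-\epsilon$.

*Proof.* See Appendix B.

## IV. Testing by a Scan

### A. The Scan

Fix $\delta\in(0,\gamma/2)$. Let $U$ be a fixed set of $N=\lceil2(1+\delta)L/(\rho D_1)\rceil$ vertices, which exists by (3), and put $j=\lfloor\rho N\rfloor$. The scan queries every pair in $U$ and returns a $j$-subset $T$ with the most edges. It declares a planted set present if $T$ spans at least $p\binom j2-j^{7/4}$ edges. This is essentially the test of [2], [3]. We record it with the accuracy guarantee needed later.

**Theorem 4.** *Ability of the scan.* The scan uses $((1+\delta)^2+o(1))Q_{\rm d}$ queries, and both of its error probabilities tend to zero. Under $\mathbb P_1$, w.h.p. $|S\cap U|=(1+o(1))j$ and $|T\,\triangle\,(S\cap U)|=o(j)$.

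*Proof.* See Appendix C.

### B. Implementation Issues

The scan has two shortcomings. Finding $T$ takes time $e^{O(L^2)}$. Moreover, extending $T$ with a test of fixed length for each vertex, as in [2], costs order $n\log n$ queries, nearly all of them spent on vertices outside $S$. The next section addresses each in turn.

## V. Sequential Thresholding on a Graph

The procedure takes a set of *candidates* and disjoint *reference sets* $R_1,R_2,\dots$. In pass $t$ it queries all pairs between the remaining candidates and $R_t$. It then discards each candidate whose fraction of neighbors in $R_t$ is at most a threshold.

### A. Example of Simple Sequential Thresholding

With arbitrary reference sets the signal is weak, but the procedure already gives a fast test.

**Theorem 5.** *Reliability of simple Sequential Thresholding.* There is $C=C(p,q)$ such that, if $k\ge C\sqrt{n\log n}$ and $\alpha\in(0,1/2)$ is fixed, detection with total error probability at most $\alpha+o(1)$ takes $O((n/k)^3\log(1/\alpha))$ queries and operations.

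*Proof.* Put $\beta=(p-q)\rho/4$ and $m=\lceil\beta^{-2}\rceil$. Take $a=\lceil2\log(1/\alpha)/\rho\rceil$ candidates and threshold $q+\beta$. For $t\le\lceil\sqrt{2L}\rceil$, take $|R_t|=tm$, disjoint from the candidates. These sets use $O(L/\rho^2)\le n/2$ vertices when $C$ is large. Declare a planted set present if some candidate survives all passes.

A candidate outside $S$ survives $t$ passes with probability at most $e^{-t(t+1)}$. The false alarm probability is therefore at most $a\rho^2=o(1)$.

Under $\mathbb P_1$, w.h.p. every $R_t$ has at least a fraction $\rho/2$ of its vertices in $S$. Given such an $S$, planted candidates are discarded independently, each with probability at most $\sum_te^{-2t}<1/2$. By Hoeffding's comparison with sampling with replacement [16], the miss probability is at most $(1-\rho/2)^a+o(1)\le\alpha+o(1)$.

The costs of candidates outside $S$ are independent, with mean $O(m)$ and variance $O(m^2)$. Planted candidates cost $O(a\rho Lm)=o(am)$ in expectation. A cap of $O(am)$ queries is thus reached with probability $o(1)$. ∎

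### B. Details of Sequential Thresholding

If the reference sets lie inside $S$, every query from a candidate is a fresh sample from $P_0$ or $P_1$, according to that candidate's status. This is the sampling model of [1]. The full procedure first builds such reference sets and then runs the passes.

For cliques one more step is needed. Once almost all survivors are planted, a query between two survivors tests both, which halves the cost of confirming them.

Fix $\delta$ as in Sec. IV. Choose a constant $0<\beta<(p-q)/2$ so small that $\mathrm{kl}(p-2\beta,q)\ge\frac34D_1$ and, if $p<1$, that $(1+\delta)\,\mathrm{kl}(q+\beta,p)\ge(1+\delta/2)D_0$.

**Algorithm 1: Recovery by Sequential Thresholding**

1. **Seed.** Run the scan to obtain $T$. Say that a vertex *passes screening* if it has at least $(p-\beta)j$ neighbors in $T$. If $k\le\log^5n$, screen all vertices, output those that pass, and stop.
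2. **Reference.** Screen a fixed set $U_1$ of $\lceil\rho^{-1}\log^2n\rceil$ vertices, and let $T_1$ be those that pass. Let $R$ consist of the vertices of $U_1$ with at least $\frac{p+q}2\log^2n$ neighbors in $T_1$. Accept $R$. The candidates are the vertices outside $U_1$, and the reference sets below are disjoint subsets of $R$.
3. **Threshold, if $p<1$.** Let $m=\lceil(1+\delta)\log k/D_0\rceil$. Use $|R_t|=tm$ and threshold $q+\beta$. Stop after the first pass $t$ with $\beta^2mt(t+1)\ge2\log n$, and accept the survivors.
4. **Threshold and pool, if $p=1$.** Run $\lceil(L+3\log\log n)/D_1\rceil$ passes with $|R_t|=1$ and threshold $0$. Let $g=\lceil(1+\delta)\log n/D_1\rceil$. Split the survivors into groups of size $g+1$, with fewer than $g+1$ left over. Query all pairs within each group, and accept each group that is a clique. Accept any other survivor if it is adjacent to each of $g$ fixed, previously unused vertices of $R$.
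5. **Output** all accepted vertices.

### C. Ability of Sequential Thresholding

**Theorem 6.** *Reliability of Sequential Thresholding.* Fix $\epsilon>0$. For small enough $\delta$, Algorithm 1 w.h.p. outputs $S$ within $(1+\epsilon)(Q_{\rm d}+Q_{\rm e})$ queries.

*Proof.* See Appendix D.

Halting the algorithm at this number of queries gives a procedure with that budget. Combining the theorems gives the following.

**Corollary 1.** *Sharp thresholds.* Under (3), detection has a sharp threshold at $Q_{\rm d}$ queries and exact recovery has one at $Q_{\rm d}+Q_{\rm e}$ queries. For a clique planted in $G(n,1/2)$, these are
$$2(n/k)^2\log_2^2(n/k)\qquad\text{and}\qquad2(n/k)^2\log_2^2(n/k)+2n+\tfrac12k\log_2n .$$

In summary, the cost of finding a planted subgraph is the sum of a discovery cost, which adaptivity cannot reduce, and a listing cost, which Sequential Thresholding makes optimal. The results do not cover densities $p,q$ that vary with $n$, and they do not determine the best budget for polynomial-time procedures.

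## References

[1] M. L. Malloy and R. D. Nowak, "Sequential testing for sparse recovery," *IEEE Trans. Inf. Theory*, 2014.

[2] M. Z. Rácz and B. Schiffer, "Finding a planted clique by adaptive probing," arXiv:1903.12050.

[3] W. Huleihel, A. Mazumdar, and S. Pal, "Random subgraph detection using queries," arXiv:2110.00744.

[4] J. Mardia, H. Asi, and K. A. Chandrasekher, "Finding planted cliques in sublinear time," arXiv:2004.12002.

[5] E. Arias-Castro and N. Verzelen, "Community detection in dense random networks," *Ann. Statist.*, 2014.

[6] B. Hajek, Y. Wu, and J. Xu, "Information limits for recovering a hidden community," *IEEE Trans. Inf. Theory*, 2017.

[7] U. Feige, D. Gamarnik, J. Neeman, M. Z. Rácz, and P. Tetali, "Finding cliques using few probes," *Random Struct. Algorithms*, 2020.

[8] C. Rashtchian, D. P. Woodruff, P. Ye, and H. Zhu, "Average-case communication complexity of statistical problems," arXiv:2107.01335.

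[9] L. Kučera, "Expected complexity of graph partitioning problems," *Discrete Appl. Math.*, 1995.

[10] J. Mardia, K. A. Verchand, and A. S. Wein, "Low-degree phase transitions for detecting a planted clique in sublinear time," arXiv:2402.05451.

[11] R. Dorfman, "The detection of defective members of large populations," *Ann. Math. Statist.*, 1943.

[12] J. H. Kim and V. H. Vu, "Concentration of multivariate polynomials and its applications," *Combinatorica*, 2000.

[13] N. C. Wormald, "Differential equations for random processes and random graphs," *Ann. Appl. Probab.*, 1995.

[14] A. Frieze and R. Kannan, "Quick approximation to matrices and applications," *Combinatorica*, 1999.

[15] R. M. Castro, "Adaptive sensing performance lower bounds for sparse signal detection and support estimation," *Bernoulli*, 2014.

[16] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, 1963.

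[17] S. L. Hakimi, "On the degrees of the vertices of a directed graph," *J. Franklin Inst.*, 1965.

## Appendix A: Proof of Theorem 1

All estimates below are uniform over procedures, so we may fix the random seed. By adding queries, we may assume that exactly $Q=\lfloor(1-\epsilon)Q_{\rm d}\rfloor$ distinct pairs $e_1,\dots,e_Q$ are queried. By (3), $Q<\binom n2$.

Untouched vertices are exchangeable, so we may also assume that new vertices are introduced in the order $1,2,\dots$. All queries, and the vertex in (b), then lie in $V=\{1,\dots,\min(n,2Q+1)\}$. Note that $\log|V|=O(L)$. Set
$$\eta=\frac\epsilon{10},\quad\theta=\rho^{1-\eta},\quad J^*=\lceil L^3\rceil,\quad r=\lceil\log^2L\rceil,\quad h=\sqrt{Q/2}.$$

### Truncation

For $A\subset S$, let $J_t(S|A)$ count the pairs among the first $t$ queries that lie in $S$ but not in $A$. Define
$$\Psi_t(S|A)=\max\ \prod_{i=1}^c\Big(\theta\prod_{x\in A\cup\{w_1,\dots,w_{i-1}\}}\lambda_{s_i}(xw_i)\Big).$$
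The maximum is over $c\ge0$, lists of distinct vertices $w_1,\dots,w_c\in S\setminus A$, and times $s_1,\dots,s_c\le t$. Both $J_t$ and $\Psi_t$ are nondecreasing in $t$, and $\Psi_t\ge1$. For $A\subset A'\subset S$, listing $A'\setminus A$ first, with time $t$, gives
$$\Psi_t(S|A)\ge\theta^{|A'|-|A|}\,\Lambda_t(A'|A)\,\Psi_t(S|A').\tag{4}$$

Call $S$ *tame at time $t$* if $J_t(S|\emptyset)\le J^*$ and $\Psi_t(S|\emptyset)\le1$. Every set is tame at time 0. Let $\langle\cdot\rangle$ denote the average over all $k$-sets $S$, with the queries and answers held fixed, and put
$$W_t(A)=\big\langle\Lambda_t(S)\,\mathbf 1\{A\subset S,\ S\text{ tame at }t\}\big\rangle .$$
If an event $E$ and a set $A$ are determined by the first $t$ answers, then
$$\mathbb P_1(E,\ A\subset S,\ S\text{ tame at }t)=\mathbb E_0[\mathbf 1_EW_t(A)].\tag{5}$$

The first lemma says that answers outside a small set cannot appreciably raise its truncated posterior weight.

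**Lemma 1.** Under $\mathbb P_0$, w.h.p., for all $t\le Q$ and all $A\subset V$ with $|A|\le r+1$,
$$W_t(A)\le(1+2/L)\,\rho^{|A|}\Lambda_t(A).\tag{6}$$

*Proof.* Let $\nu=L^{-4}$ and $K=L^9$. Let $\mathcal U_a$ be the set of products of at most $\binom a2$ nonzero values of $\ell$, so that $|\mathcal U_a|\le(a^2+1)^2$. For $A\subset V$ with $|A|=a$, and $u\in\mathcal U_a$, define
$$M_t(A,u)=\Big\langle u\,\Lambda_t(S|A)\,(1-\nu)^{J_t(S|A)}\,\mathbf 1\big\{A\subset S,\ J_t(S|A)\le J^*,\ u\theta^a\Psi_t(S|A)\le1\big\}\Big\rangle .$$
The number $u$ stands in for the answers inside $A$. The factor $1-\nu$ supplies a negative drift.

Let $A'\supset A$. By (4) and the inequality $J_t(S|A')\le J_t(S|A)$,
$$\text{the sets }S\supset A'\text{ contribute at most }M_t\big(A',u\Lambda_t(A'|A)\big)\text{ to }M_t(A,u).\tag{7}$$
Here $u\Lambda_t(A'|A)\in\mathcal U_{|A'|}$ unless it is zero, in which case the contribution is zero.

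Define
$$\mu(a)=(B\rho)^a\min\{B^{a(a-1)},\theta^{-a}\},\qquad b(a)=\sum_{c\ge a}K^{c-a}\mu(c).$$
The series converges because $KB\rho^\eta\to0$. Since $b(a)=\mu(a)+Kb(a+1)$, the sequence $b$ is decreasing.

A uniform $k$-set contains $A$ with probability at most $\rho^a$, and $M_t(A,u)=0$ unless $u\le\theta^{-a}$. Hence $M_0(A,u)\le\min\{u\rho^a,\mu(a)\}$. We also always have $M_t(A,u)\le u\rho^aB^{J^*}$, so $M_t(A,u)\le\mu(a)$ whenever $a\ge J^*$.

Let $\tau$ be the first time at which
$$M_t(A,u)>M_0(A,u)+Kb(a+1)\tag{8}$$
for some $(A,u)$ with $a<J^*$. Before time $\tau$, we have $M_t(A,u)\le b(|A|)$ for sets $A$ of every size.

Fix $(A,u)$ and consider a step $t\le\tau$. If $e_t\subset A$, then $M_t(A,u)=M_{t-1}(A,u)$. Otherwise, let $x$ be the contribution to $M_{t-1}(A,u)$ of the sets containing $A\cup e_t$. It is known before the answer, and $x\le b(a+1)$ by (7). Only these sets are affected by the query, and their indicators cannot increase. Therefore
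$$M_t(A,u)-M_{t-1}(A,u)\le x\zeta,\qquad\zeta=(1-\nu)\ell(Y_{e_t})-1 .$$

Under $\mathbb P_0$, $\zeta$ has conditional mean $-\nu$ and lies in an interval of length $B$. Hoeffding's lemma gives
$$\mathbb E_0e^{s\zeta}\le e^{-s\nu+s^2B^2/8}\le1\qquad\text{for }0\le s\le\nu/B^2.$$
It follows that $\exp\big(\nu M_{t\wedge\tau}(A,u)/(B^2b(a+1))\big)$ is a supermartingale. The probability that this pair $(A,u)$ satisfies (8) at time $\tau$ is thus at most $e^{-\nu K/B^2}=e^{-L^5/B^2}$. There are $e^{O(L^4)}$ pairs with $a<J^*$, so w.h.p. (8) never occurs.

Suppose it never occurs, and let $a\le r+1$. If $\Lambda_t(A)=0$, then $W_t(A)=0$. Otherwise (4) gives
$$W_t(A)\le(1-\nu)^{-J^*}M_t(A,\Lambda_t(A))\le(1-\nu)^{-J^*}\big(\rho^a\Lambda_t(A)+Kb(a+1)\big).$$
Split the sum $Kb(a+1)=\sum_{c>a}K^{c-a}\mu(c)$ at $c_0=\lceil2(r+2)/\eta\rceil$.

- Each term with $c\le c_0$ is at most $\rho^{a+1}K^{c_0}B^{c_0^2}=\rho^{a+1}e^{O(\log^4L)}$.
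- Each later term is at most $(KB\rho^\eta)^c\le\rho^{\eta c/2}$, and these sum to at most $2\rho^{r+2}$.

So $Kb(a+1)\le\rho^{a+1-o(1)}$, while $\Lambda_t(A)\ge B^{-a^2}=\rho^{o(1)}$. Since $(1-\nu)^{-J^*}=1+(1+o(1))/L$, this proves (6). ∎

### Regularity of the answers

We use Hakimi's theorem [17]: if $d$ is an integer and every vertex set $U$ of a graph spans at most $d|U|$ edges, then the graph has an orientation with all out-degrees at most $d$. Set $\lambda_t(xx)=1$.

**Lemma 2.** Under $\mathbb P_0$, w.h.p., the following hold for all $t\le Q$.

(i) The first $t$ queried pairs can be oriented so that each vertex $v$ has at most $2h$ out-neighbors, and $\sum_{x:\,v\to x}\lambda_t(vx)\le(1+\eta)h$.

(ii) For all $U,U'\subset V$ of size at most $2h$, $\ \big|\sum_{x\in U,\,y\in U'}(\lambda_t(xy)-1)\big|\le h^{7/4}$.

*Proof.* (i) A set of $a$ vertices spans at most $\min(Q,a^2/2)\le ha$ queries. Put $\xi=\eta/(4B)$. For $y\in\{0,1\}$, the probability that more than $(P_0(y)+\xi)ha$ of these queries have answer $y$ is at most $e^{-2\xi^2ha}$. Since $h/\log|V|\to\infty$, a union bound excludes this for all sets.

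Now apply Hakimi's theorem separately to the pairs with each answer. The out-degrees are at most $(1+2\xi)h+2\le2h$. The weighted out-degrees are at most
$$\sum_y\ell(y)\big((P_0(y)+\xi)h+1\big)\le h+2B\xi h+2B\le(1+\eta)h.$$

(ii) For fixed $U,U'$, the sum is a martingale in $t$. It moves at no more than $4h^2$ predictable times, by at most $2B$ each time. Its absolute value ever exceeds $h^{7/4}$ with probability at most $2e^{-h^{3/2}/(32B^2)}$. There are $e^{O(hL)}$ choices of $U,U'$, and $\sqrt h/L\to\infty$. ∎

Call time $t$ *regular* if (6), (i) and (ii) hold at all times up to $t$. Time 0 is regular. At each regular time, fix an orientation as in (i) that depends only on the answers so far. Let $G_t$ be the event that $t$ is regular and $S$ is tame at $t$. These events decrease with $t$.

### The planted set stays tame

**Lemma 3.** $\mathbb P_1(G_Q)=1-o(1)$.

*Proof.* Call query $t$ a *hit* if $G_{t-1}$ holds and $e_t\subset S$. Divide time into blocks of length $\lceil Q/L^5\rceil$, and put $\kappa=(1-3\eta)L/D_1$. We show that five events have $\mathbb P_1$-probability $o(1)$.

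*Event 1: for some $t$, $G_{t-1}$ holds but $t$ is not regular.* We have $\Lambda_t(S)\le B\Lambda_{t-1}(S)$, and $W_{t-1}(\emptyset)\le2$ when $t-1$ is regular. By a change of measure, the probability is at most $2B\,\mathbb P_0(Q\text{ is not regular})$. This is $o(1)$ by Lemmas 1 and 2.

*Event 2: there are more than $J^*$ hits.* Since $\Lambda_{t-1}(e_t)=1$, (5) and (6) show that each query is a hit with probability at most $2\rho^2$. Markov's inequality gives the bound $2\rho^2Q/J^*=O(1/L)$.

*Event 3: some block contains two vertex-disjoint hits.* For $s<t$, apply (5) and (6) at time $t-1$ to $e_s\cup e_t$. The total probability is at most $Q\lceil Q/L^5\rceil\cdot2B^6\rho^4=O(1/L)$.

*Event 4: at the last time $t$ of some block, $G_t$ holds and some $v\in S$ has at least $\kappa$ out-neighbors in $S$.* Fix a regular time $t$ and a vertex $v$ of out-degree $d_v$. Consider
$$\Sigma_v=\sum_{x_1,\dots,x_r}\ \prod_i\lambda_t(vx_i)\prod_{i<i'}\lambda_t(x_ix_{i'}),$$
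where each $x_i$ ranges over the out-neighbors of $v$.

Replace the factors $\lambda_t(x_ix_{i'})$ by 1, one at a time. With the other $r-2$ variables fixed, the remaining factors form a product of a nonnegative function of $x_i$ and a nonnegative function of $x_{i'}$. The product of their maxima is at most $B^{r^2}$. By bilinearity, (ii) extends to weights in $[0,1]$. Each replacement therefore changes the sum by at most $B^{r^2}d_v^{\,r-2}h^{7/4}$. Using (i),
$$\Sigma_v\le Bd_v\big((1+\eta)h\big)^{r-1}+r^2B^{r^2}d_v(2h)^{r-3}h^{7/4}\le2Bd_v\big((1+\eta)h\big)^{r-1},$$
because $r^2B^{r^2}2^r=o(h^{1/4})$.

Count the tuples $(v,x_1,\dots,x_r)$ of vertices of $S$ in which the $x_i$ are distinct out-neighbors of $v$. By (5), (6) and $\sum_vd_v\le Q$, the expected count on $G_t$ is at most
$$4B\rho^2Q\big((1+\eta)\rho h\big)^{r-1}.$$
If the event occurs at $t$, the count is at least $(\kappa-r)^{r}$. Also
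$$(1+\eta)\rho h\le(1+\eta)\sqrt{1-\epsilon}\,L/D_1\le(1-4\eta)L/D_1.$$
Markov's inequality gives probability $O(L^2)e^{-\Omega(r)}$. Since $r\ge\log^2L$, the sum over the $O(L^5)$ blocks is $o(1)$.

*Event 5: some template is exceptional.* Number the endpoints of the first $J^*$ hits in order of appearance. A *template* of length $c\ge1$ consists of distinct numbers $i_1,\dots,i_c\le2J^*$ and cutoffs $g_1,\dots,g_c\in\{0,\dots,J^*\}$. It selects the $g$th hit if that hit joins the vertices numbered $i_a$ and $i_{a'}$, for some $a<a'$ with $g\le g_{a'}$. It is *exceptional* if, for some $s\le(\kappa+1)c$, the sum of $\log\ell$ over its first $s$ selected hits exceeds $(1-\eta)Lc$.

Given $S$, each selection is decided before the answer is seen. The summands are therefore i.i.d. and bounded, with mean $D_1$. An exceptional template requires a deviation of at least $\eta Lc$ within $O(Lc)$ terms, which has probability $e^{-\Omega(Lc)}$. There are $e^{O(c\log L)}$ templates of length $c$, so the sum over $c$ is $o(1)$.

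Now suppose that none of the five events occurs, and that $G_t$ first fails at some $t\le Q$. Time $t$ is regular because Event 1 fails. The queries inside $S$ up to time $t$ are exactly the hits, and there are at most $J^*$ of them because Event 2 fails. Hence $\Psi_t(S|\emptyset)>1$.

Take a maximizing list $w_1,\dots,w_c$. Every $w_i$ lies in a hit, since deleting any other vertex would multiply the product by $1/\theta$. The list and its times thus define a template. The sum of $\log\ell$ over its selected hits exceeds $c\log(1/\theta)=(1-\eta)Lc$.

It remains to count the selected hits. Because Event 4 fails, the $c$ vertices span at most $\kappa c$ hits from earlier blocks. Because Event 3 fails, the hits in the block of $t$ form a star or a triangle, so the $c$ vertices span at most $c$ of those. The template is therefore exceptional, a contradiction. ∎

### Completion of the proof

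For any event $E$ determined by the answers, (5), (6) and Lemma 3 give
$$\mathbb P_1(E)\le o(1)+(1+2/L)\,\mathbb P_0(E).$$
This is (a). Taking $A$ to be the output vertex bounds the probability in (b) by $o(1)+2\rho$. Finally, the expected number of times $t$ at which $G_{t-1}$ holds and $e_t$ meets $S$ is at most $4\rho Q$. Markov's inequality and Lemma 3 give (c). ∎

## Appendix B: Proof of Theorems 2 and 3

We may assume that the output is a $k$-set and that no query is repeated. Let $\mathcal C$ be the event $\hat S=S$. Let $X$ and $Z$ be the numbers of queries with exactly one and exactly two endpoints in $S$, respectively.

**Lemma 4.** Every procedure satisfies
$$\mathbb E_1\Big[\mathbf 1_{\mathcal C}\sum_{v\notin S}\Lambda(S\cup\{v\}|S)\Big]\le\frac nk,\qquad
\mathbb E_1\Big[\mathbf 1_{\mathcal C}\sum_{v\in S}\frac1{\Lambda(S|S\setminus\{v\})}\Big]\le\frac k{n-k}.$$

*Proof.* By a change of measure, the first expectation equals
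$$\binom nk^{-1}\sum_S\sum_{v\notin S}\mathbb P_{S\cup\{v\}}(\hat S=S).$$
Terms with the same set $S\cup\{v\}$ are probabilities of disjoint events under one law. The double sum is therefore at most $\binom n{k+1}$.

Likewise, the second expectation is at most $\binom nk^{-1}\sum_S\sum_{v\in S}\mathbb P_{S\setminus\{v\}}(\hat S=S)\le\binom n{k-1}/\binom nk$. ∎

**Lemma 5.** Fix $\delta\in(0,1)$. Each of the following events occurs together with $\mathcal C$ with probability $o(1)$:

(i) $X\le(1-\delta)n\log k/D_0$, when $p<1$;

(ii) $X\le(1-\delta)n/(1-q)$, when $p=1$;

(iii) $Z\le(1-\delta)k\log n/(2D_1)$, for any $p$.

*Proof.* (i) Put $s=(1-\delta/2)\log k/D_0$. On this event, at least $(\delta/2-\rho)n$ vertices $v\notin S$ have at most $s$ queries to $S$.

For a given $v\notin S$, the values of $\log\ell$ on those queries are i.i.d. with mean $-D_0$. With probability $1-o(1)$, all partial sums of up to $s$ terms are at least $-(1-\delta/4)\log k$. By Markov's inequality, w.h.p. this holds for all but $o(n)$ vertices. The first sum in Lemma 4 is then at least $(\delta/3)\,nk^{-1+\delta/4}$. By that lemma, this occurs together with $\mathcal C$ with probability at most $(3/\delta)k^{-\delta/4}$.

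(ii) Each query counted by $X$ finds a non-edge with probability $1-q$. W.h.p. the first $(1-\delta)n/(1-q)$ such queries find at most $(1-\delta/2)n$ non-edges. On the event in (ii), at least $\delta n/3$ vertices $v\notin S$ then have $\Lambda(S\cup\{v\}|S)\ge1$. Lemma 4 gives the bound $3/(\delta k)$.

(iii) By the maximal inequality, outside an event of probability $o(1)$, the event in (iii) implies $2\log\Lambda(S)\le(1-\delta/2)k\log n$. Also $\prod_{v\in S}\Lambda(S|S\setminus\{v\})=\Lambda(S)^2$. By the inequality of arithmetic and geometric means, the second sum in Lemma 4 is at least $k\Lambda(S)^{-2/k}\ge kn^{-1+\delta/2}$. That lemma gives the bound $O(n^{-\delta/2})$. ∎

*Proof of Theorem 2.* If the budget is at most $(1-\epsilon/2)Q_{\rm d}$, apply Theorem 1(b) to one vertex of $\hat S$.

Otherwise, apply Theorem 1(c) to the first $\lfloor(1-\epsilon/2)Q_{\rm d}\rfloor$ queries. W.h.p. only $o(Q_{\rm d})$ of them meet $S$, so
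$$X+Z\le(1-\epsilon)(Q_{\rm d}+Q_{\rm e})-(1-\epsilon/2-o(1))Q_{\rm d}\le(1-\epsilon)Q_{\rm e}.$$
One of the events of Lemma 5 then occurs with $\delta=\epsilon$. Hence $\mathbb P_1(\mathcal C)\to0$. ∎

*Proof of Theorem 3.* A query chosen independently of $S$ lies in $S$ with probability at most $\rho^2$. So $\mathbb E_1Z\le(1-\epsilon)k\log n/(2D_1)$. Lemma 5(iii) and Markov's inequality give $\mathbb P_1(\mathcal C)\le(1-\epsilon)/(1-\delta)+o(1)$. Let $\delta\to0$. ∎

## Appendix C: Proof of Theorem 4

The scan makes $\binom N2$ queries, which is the stated number.

Under $\mathbb P_1$, the size $|S\cap U|$ has mean $\rho N$ and variance at most $\rho N$. So w.h.p. it is within $j^{2/3}$ of $j$. Condition on such an $S$. A fixed $j$-subset of $U$ with as many planted vertices as possible has $p\binom j2-O(j^{5/3})$ edges in expectation, with variance $O(j^2)$. Hence w.h.p. $T$ spans at least $p\binom j2-j^{7/4}$ edges, and the scan reports a planted set.

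By Hoeffding's inequality and a union bound over at most $4^j$ sets, w.h.p. every $I\subset S\cap U$ spans at most $p\binom{|I|}2+j^{7/4}$ edges.

Fix $\xi>0$, and consider a $j$-subset of $U$ with $a\ge\xi j$ vertices outside $S$. It has at least $a(j-1)/2$ pairs with law $P_0$. On the two events above, it can equal $T$ only if a fraction $p-o(1)$ of those pairs are edges. By the Chernoff bound, this has probability at most
$$\exp\big(-(D_1-o(1))\,a(j-1)/2\big)\le e^{-(1+\delta/2)aL}.$$
There are at most $4^j(eN/a)^a=e^{aL+O(a)}$ such subsets. Summing over $a$ shows that w.h.p. $|T\setminus S|<\xi j$. As $\xi$ is arbitrary, $|T\,\triangle\,(S\cap U)|=o(j)$ w.h.p.

Under $\mathbb P_0$, the same calculation with $a=j$ shows that w.h.p. no $j$-subset spans $p\binom j2-j^{7/4}$ edges. ∎

## Appendix D: Proof of Theorem 6

**Screening.** Condition on a set $S$ with $|S\cap U|=(1+o(1))j$. Call $v\notin S$ *misleading* if it is adjacent to at least a fraction $p-2\beta$ of $S\cap U$. Call $v\in S$ misleading if it is adjacent to less than a fraction $p-\beta/2$ of $(S\cap U)\setminus\{v\}$. These events do not involve $T$.

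Since $|S\cap U|\ge2L/D_1$, the first event has probability at most $\rho^{3/2}$. The second has probability at most $\rho^c$ for a constant $c>0$. When the conclusion of Theorem 4 holds, the numbers of neighbors of any vertex in $T$ and in $S\cap U$ differ by $o(j)$. Screening then errs only on misleading vertices.

If $k\le\log^5n$, the expected number of misleading vertices is at most $n\rho^{3/2}+k\rho^c=o(1)$. Step 1 therefore outputs $S$ w.h.p., with at most $nj=o(Q_{\rm d})$ queries beyond the scan. From now on assume $k>\log^5n$.

**The reference set.** W.h.p. $|S\cap U_1|=(1+o(1))\log^2n$. The expected number of misleading vertices in $U_1$ is $O((\rho^{1/2}+\rho^c)\log^2n)$. So w.h.p. $|T_1\,\triangle\,(S\cap U_1)|=o(\log^2n)$.

By Hoeffding's inequality and a union bound, w.h.p. every vertex of $S$ has $(p+o(1))\log^2n$ neighbors in $S\cap U_1$, and every other vertex has $(q+o(1))\log^2n$. Hence w.h.p. $R=S\cap U_1$. Step 2 costs $O(\rho^{-1}\log^4n)=o(n)$ queries.

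It now suffices to analyze Steps 3 and 4 with $R$ replaced by $S\cap U_1$. Given $S$, this set is fixed, so the pairs read in those steps are independent with laws (1). Any pair already read in Steps 1 and 2 is charged again. Each of Steps 3 and 4 uses $O(\log n)$ reference vertices, so $R$ is large enough.

**The case $p<1$.** By the Chernoff bound and the choice of $\beta$, a planted candidate is discarded with probability at most
$$\sum_{t\ge1}e^{-tm\,\mathrm{kl}(q+\beta,p)}\le\sum_{t\ge1}k^{-t(1+\delta/2)}=o(1/k).$$
A candidate outside $S$ survives $t$ passes with probability at most $e^{-\beta^2mt(t+1)}$. At the last pass this is at most $n^{-2}$. The output is therefore $S$ w.h.p.

The first pass costs at most $nm$ queries. The later passes cost, for candidates outside $S$, at most
$$n\sum_{t\ge2}tm\,e^{-\beta^2mt(t-1)}=o(nm)$$
in expectation, and hence $o(nm)$ w.h.p. Planted candidates cost $O(k\log n)=o(n\log k)$. The total is at most $(1+\delta+o(1))Q_{\rm e}$.

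**The case $p=1$.** Here $D_1=\log(1/q)$, and every planted vertex is accepted. Every pair containing a vertex outside $S$ is an edge with probability $q$. Such a vertex is therefore accepted with probability at most $2q^g\le2n^{-1-\delta}$. The output is $S$ w.h.p.

During the passes, the costs of candidates outside $S$ are bounded by independent geometric variables of mean $1/(1-q)$. They total at most $(1+o(1))n/(1-q)$ w.h.p. Planted candidates cost $O(kL+k\log\log n)=o(n+k\log n)$.

The expected number of survivors outside $S$ is at most $k/\log^3n$, so w.h.p. there are at most $k/\log^2n$ of them. The queries within groups then number at most $(1+o(1))kg/2$. The final individual test is applied only to the leftover vertices and to groups containing a vertex outside $S$. It costs at most $(k/\log^2n+1)(g+1)g=O(k)$. The total is again at most $(1+\delta+o(1))Q_{\rm e}$.

Adding the scan, Algorithm 1 w.h.p. uses at most $((1+\delta)^2+o(1))(Q_{\rm d}+Q_{\rm e})$ queries. Choosing $\delta$ with $(1+\delta)^2<1+\epsilon$ completes the proof. ∎
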